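\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\cQ{\mathcal{Q}}
\def\Major{\mathfrak{M}}
\def\Os{\mathcal{O}^*}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[A sieve proof of the five primes theorem]{A sieve proof that every odd number greater than $1$ is the sum of at most five primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that five primes suffice to represent any odd number greater than $1$. We use the circle method, but derive all the minor arc estimates from one inequality of Brun--Titchmarsh type, which is proved with the Selberg sieve and Parseval's identity. There is no need for Vaughan's identity, bilinear sums, the explicit formula, Dirichlet $L$-functions, or any version of Vinogradov's three primes theorem. The numerical inputs are the even Goldbach conjecture up to $4\times10^{18}$ and two published explicit estimates for the distribution of the primes.
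\end{abstract}

\maketitle

\section{Introduction}

Goldbach's conjectures assert that two primes suffice to represent any even natural number, and three to represent any odd number greater than $1$. Vinogradov \cite{vinogradov} proved the second assertion for large numbers, and Liu and Wang \cite{liu} showed that it holds from $\exp(3100)$ onwards. As for results with no exceptions, Ramar\'e \cite{ramare} showed that six primes suffice for even numbers, and Tao \cite{tao} that five suffice for odd numbers. Kaniecki \cite{kaniecki} had earlier deduced the latter statement from the Riemann hypothesis\footnote{A zero-free half-plane for Dirichlet $L$-functions has recently been announced in \cite{openai}, and \cite{mobius} cites a formal proof of the generalised Riemann hypothesis. We have not examined these works, and nothing below depends on them.}. Helfgott \cite{helfgott} went on to prove the odd Goldbach conjecture in full, by a book-length argument. Our aim is to give a much simpler proof of the five primes theorem.

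Let us recall where the work lies in \cite{tao}. If the even conjecture is known up to $N_0$, it is enough to find a sum of three primes in $[x-N_0,x]$. In the circle method, only frequencies $\alpha=O(1/N_0)$ then matter. The smallest of these are treated by the explicit formula. The others require explicit Type I and Type II estimates, with Vaughan's identity optimised separately in several ranges. These estimates lose powers of $\log x$, so the theorem of Liu and Wang has to be invoked when $x$ is large.

It turns out that far less cancellation is needed. Normalise the exponential sum over the primes so that its value at $0$, its $L^2$ mass on the major arc, and the main term are all $1$. An upper bound sieve overestimates the primes by a factor of $2$. This suggests that the $L^2$ mass on any small set of frequencies near $0$ is at most $2$, which leaves at most $1$ for the minor arcs. It also suggests that, for a minor arc frequency $\alpha$ near $0$, the points $\alpha p$ have density at most $2$ on $\R/\Z$, which bounds the exponential sum by $2/\pi$. The minor arcs should then contribute at most $(2-1)\times2/\pi<1$.

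The following inequality makes this rigorous. We write $e(t):=e^{2\pi it}$ and $\widehat F(n):=\int_{\R/\Z}F(\alpha)e(\alpha n)\,d\alpha$.

\begin{theorem}[Sieve estimate]\label{sieve}
Let $x\geq10^{52}$, and let $k\geq2$ be an integer. Let $E\subset\R/\Z$ be a union of at most $10^k$ intervals of length at most $200/x$, all lying in one arc of length $10^{-15}$. If $F\in L^2(\R/\Z)$ vanishes outside $E$, then
$$\sum_{p>\sqrt x}|\widehat F(p)|^2\leq\frac{B_k}{\log x}\int_{\R/\Z}|F(\alpha)|^2\,d\alpha,$$
where $B_k$ is given by
$$\begin{array}{c|ccccccc}
k&2&3&4&5&6&7&\geq8\\ \hline
B_k&2.26&2.31&2.37&2.45&2.73&5.06&3(k+1)
\end{array}$$
\end{theorem}

The constants do not depend on $x$, so a single argument will cover all $x\geq10^{52}$. From it we obtain Tao's theorem.

\begin{theorem}\label{main}
Every odd integer greater than $1$ is a sum of at most five primes.
\end{theorem}

Apart from three classical inequalities, stated in Section \ref{frac-sec}, we quote only the following results.

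\begin{theorem}[Even Goldbach conjecture in a finite range]\label{goldbach}
Each even integer $n$ with $4\leq n\leq N_0:=4\times10^{18}$ is a sum of two primes.
\end{theorem}

\begin{proof}
See Oliveira e Silva, Herzog and Pardi \cite{silva}.
\end{proof}

\begin{theorem}[Chebyshev bound]\label{cheb}
For $t\geq10^{19}$ we have
$$\Big|\sum_{p\leq t}\log p-t\Big|\leq2\times10^{-8}\,t.$$
\end{theorem}

\begin{proof}
See Broadbent, Kadiri, Lumley, Ng and Wilk \cite[Theorem 1 and \S1.2]{bklnw}.
\end{proof}

\begin{theorem}[Primes in intervals]\label{gaps}
Let $(t_0,\Delta)$ be one of the pairs
$$(4\times10^{18},\ 3.9\times10^7),\qquad(e^{60},\ 7.69\times10^{10}),\qquad(e^{90},\ 1.84\times10^{11}).$$
Then $(t-t/\Delta,t]$ contains a prime for every $t\geq t_0$.
\end{theorem}

\begin{proof}
See Cully-Hugill and Lee \cite[Theorem 1]{chl}, in the corrected version.
\end{proof}

These inputs are of the same kind as those in \cite{tao}, and the last two likewise rest on a verification of the Riemann hypothesis to a finite height. They are numerically stronger than the versions used there, and our constants rely on this. Theorem \ref{gaps} is used only for $x\leq10^{52}$.

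Several ideas below come from earlier work. From \cite{tao} we take the reduction to three primes, the treatment of small $x$, and the subtraction of the major arc from an $L^2$ bound. We also follow \cite{tao} in localising one of the three primes more tightly than the others, a device attributed there to Bourgain. The closest precedent for using only a sieve on the minor arcs is Shao's proof \cite{shao} of Vinogradov's theorem. It combines Selberg's majorant with the transference principle of Green \cite{green}, and leads to a triple exponential threshold. We replace transference by a direct estimate, which is what makes $10^{52}$ reachable.

Theorem \ref{sieve} is a restriction estimate, proved by expanding the Selberg sieve in additive characters as in \cite{ramare,rr,gt}. For one interval it is essentially Montgomery's uncertainty principle \cite{montgomery}. For $R$ well-spaced frequencies anywhere on the circle, Ramar\'e \cite[Theorem 1.1]{notes} proved an inequality of this type with the factor $280\log2R$, and for $k\geq8$ we adapt his idea of leaving some primes out of the sieve. What we add is that on a short arc the constant stays close to $2$ even for a million intervals. This comes from an elementary count of fractions, Proposition \ref{collide}.

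\section{Notation}

The letter $p$ always denotes a prime. We write $\mu$ and $\phi$ for the functions of M\"obius and Euler, $\omega(r)$ for the number of primes dividing $r$, and $\gamma$ for Euler's constant. Fractions are in lowest terms, with positive denominator. The symbol $\Os(Y)$ stands for a quantity of modulus at most $Y$, and $\|\cdot\|_2$ is the $L^2$ norm.

We put $\sinc u:=\sin(\pi u)/(\pi u)=\int_{-1/2}^{1/2}e(u\beta)\,d\beta$, and recall that
\begin{equation}\label{fejer}
\int_\R\sinc^2(u)e(\beta u)\,du=\max(1-|\beta|,0),\qquad\int_{|u|>100}\sinc^2u\,du\leq\frac{2}{100\pi^2}.
\end{equation}

Except in the proof of Theorem \ref{main} at the very end, we fix $x\geq10^{52}$ and set
$$L:=\log x>119.73,\qquad\delta:=\frac{200}{x},\qquad\kappa:=\frac L{13}.$$

\section{Estimates for fractions}\label{frac-sec}

We need the classical inequalities
\begin{align}
G(z):=\sum_{q\leq z}\frac{\mu^2(q)}{\phi(q)}&\geq\log z+1.07&&(z\geq6),\label{G}\\
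\prod_{p\leq y}\frac p{p-1}&\leq e^\gamma\Big(1+\frac1{\log^2y}\Big)\log y&&(y>1),\label{mertens}\\
\frac r{\phi(r)}&\leq e^\gamma\log\log r+\frac{2.51}{\log\log r}&&(r\geq3);\label{totient}
\end{align}
see \cite[Lemma 7]{mv} and \cite[(3.30) and Theorem 15]{rs}. The right side of \eqref{totient} increases for $r\geq30$, and $r/\phi(r)\leq3$ for $r<30$. Hence
\begin{equation}\label{kappa}
\frac r{\phi(r)}\leq e^\gamma\log L+\frac{2.51}{\log L}\leq\kappa\qquad(r\leq x).
\end{equation}
Also, $3p^{2/3}/(p-1)<1$ for $p\geq31$, and the product of these quantities over $p\leq29$ is less than $201$. Thus
\begin{equation}\label{divisor}
\frac{3^{\omega(r)}}{\phi(r)}\leq201\,r^{-2/3}\qquad(r\text{ squarefree}).
\end{equation}

\begin{lemma}[Fractions in an interval]\label{farey}
Take any set of fractions $b/w$ with $w\leq W$ in an interval of length $\ell$, and discard the largest. Then the sum of $1/w$ over the remaining fractions is at most $W\ell$.
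\end{lemma}

\begin{proof}
The gap from $b/w$ to the next fraction in the set is at least $1/(wW)$, and the gaps add up to at most $\ell$.
\end{proof}

Let $\cQ$ be a nonempty set of squarefree numbers not exceeding $\sqrt x$. For $\xi=a/q\in\Q/\Z$, put $c_\cQ(\xi):=\mu(q)/\phi(q)$ if $q\in\cQ$, and $c_\cQ(\xi):=0$ otherwise. Let $G_\cQ:=\sum_{q\in\cQ}1/\phi(q)$. The Ramanujan sum to the modulus $q$ equals $\mu(q)$ at integers coprime to $q$, so
\begin{equation}\label{selberg}
\sum_\xi c_\cQ(\xi)^2=G_\cQ,\qquad\sum_\xi c_\cQ(\xi)e(\xi p)=G_\cQ\quad(p>\sqrt x).
\end{equation}
This is the form in which we use the Selberg sieve. The next proposition says that two of its frequencies rarely differ by a prescribed small amount.

\begin{proposition}[Differences of fractions]\label{collide}
Let $1\leq z\leq\sqrt x$, let $\cQ$ be the set of all squarefree $q\leq z$, and write $c:=c_\cQ$. If $I\subset[-10^{-15},10^{-15}]$ is an interval of length at most $\delta$, then
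$$\sum_{\substack{\xi\neq\xi'\\ \xi-\xi'\in I\bmod1}}|c(\xi)c(\xi')|\leq10^{-7}G(z)+7\kappa z^2\delta.$$
\end{proposition}

\begin{proof}
Let $\xi,\xi'$ have denominators $q,q'\in\cQ$. By the Chinese remainder theorem, each is uniquely a sum of components in the groups $\frac1p\Z/\Z$. Write $q=dus$ and $q'=dut$, where $du=\gcd(q,q')$ and $d$ is the product of those common primes at which the two components agree. Then $\xi-\xi'$ is represented by a nonzero fraction $b/r\in I$ with squarefree denominator $r=stu$. In particular $r\geq10^{15}$.

Given $d,s,t,u$ and $b$, the pair $(\xi,\xi')$ is determined by the components of $\xi$ at the primes dividing $du$. These pairs therefore contribute at most
$$\frac{\phi(du)}{\phi(dus)\phi(dut)}=\frac1{\phi(d)\phi(r)}.$$
Let $N(r,Z)$ be the number of factorisations $r=stu$ with $su,tu\leq Z$. The sum to be estimated is then at most
$$\sum_{d\leq z}\frac{\mu^2(d)}{\phi(d)}V(z/d),\qquad\text{where}\quad V(Z):=\sum_{0\neq b/r\in I}\frac{\mu^2(r)N(r,Z)}{\phi(r)}.$$
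Since $\sum_d\frac{\mu^2(d)}{d^2\phi(d)}=\prod_p\big(1+\frac1{p^2(p-1)}\big)<1.4$, it is enough to prove that
\begin{equation}\label{V}
V(Z)\leq10^{-7}+5\kappa Z^2\delta\qquad(1\leq Z\leq\sqrt x).
\end{equation}

Put $Q:=\delta^{-3/5}$, and consider first the fractions with $r\leq Q$. We use $N(r,Z)\leq3^{\omega(r)}$ and \eqref{divisor}. The largest fraction contributes at most $201\times10^{-10}$. By Lemma \ref{farey}, the others contribute at most $201Q^{1/3}\times Q\delta=201\delta^{1/5}$.

Now suppose $r>Q$. In a factorisation counted by $N(r,Z)$, let $w$ be a largest factor. The other two can be labelled $m,n$ so that $mw\leq Z$: take $m=u$ if $w$ is $s$ or $t$, and $m=s$ otherwise. As $r\leq Z^2\leq x$, we see from \eqref{kappa} that these fractions contribute at most
\begin{equation}\label{triple}
3\kappa\sum_{m,n}\ \sum_{\substack{b/w\in mnI,\ mnw>Q\\ \max(m,n)\leq w\leq Z/m}}\frac1{mnw}.
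\end{equation}
Discard the largest fraction from each nonempty inner sum. By Lemma \ref{farey}, what is left of the double sum is at most
$$\sum_m\sum_{n\leq Z/m}\frac1{mn}\times\frac Zm\times mn\delta\leq\frac{\pi^2}6Z^2\delta.$$
Each pair $(m,n)$ gives at most one discarded term, and this term has $mnw\geq mn\max(m,n)$. So the number of discarded terms with $mnw\leq Y$ is at most $2\sum_{m\leq Y^{1/3}}(Y/m)^{1/2}\leq4Y^{2/3}$. Their sum is therefore at most
$$\int_Q^\infty4Y^{2/3}\,\frac{dY}{Y^2}=12\delta^{1/5}.$$
Altogether,
$$V(Z)\leq201\times10^{-10}+(201+36\kappa)\delta^{1/5}+\frac{\pi^2}2\kappa Z^2\delta.$$
The middle term decreases with $x$, and is less than $6.2\times10^{-8}$ at $x=10^{52}$. This proves \eqref{V}.
\end{proof}

\section{Proof of Theorem \ref{sieve}}

Write $R:=10^k$. When $R$ is small we sieve almost up to $\sqrt x$, and control the overlaps between translates of $E$ by Proposition \ref{collide}. When $R$ is large we sieve less, and arrange that there are no overlaps.

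\subsection{The case $2\leq k\leq7$}
Let $z:=\sqrt{x/R}/200$ and $G:=G(z)$, and let $c$ be as in Proposition \ref{collide}. By \eqref{selberg}, the function
$$F_*(\alpha):=\frac1G\sum_\xi c(\xi)F(\alpha-\xi)$$
satisfies $\widehat{F_*}(p)=\widehat F(p)$ for $p>\sqrt x$. Parseval's identity then gives
\begin{equation}\label{parseval}
\sum_{p>\sqrt x}|\widehat F(p)|^2\leq\|F_*\|_2^2.
\end{equation}
Expand the square, and use $2|F(\alpha)F(\alpha')|\leq|F(\alpha)|^2+|F(\alpha')|^2$ for $\alpha,\alpha'\in E$. By symmetry we obtain
$$\|F_*\|_2^2\leq\frac1{G^2}\int_E|F(\alpha)|^2\sum_{\xi-\xi'\in E-\alpha}|c(\xi)c(\xi')|\,d\alpha.$$
The terms with $\xi=\xi'$ add up to $G$. For $\alpha\in E$, the set $E-\alpha$ is a union of at most $R$ intervals to which Proposition \ref{collide} applies. As $7\kappa z^2\delta R=0.035\kappa\leq0.0027L$, it follows that
\begin{equation}\label{rho}
L\|F_*\|_2^2\leq\rho\,(1+10^{k-7}+0.0027\rho)\|F\|_2^2,\qquad\rho:=L/G.
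\end{equation}
From \eqref{G} we have
$$\frac1\rho\geq\frac12-\frac{4.23+1.152k}{119.73}.$$
For $k=2,\dots,7$ this bounds $\rho$ by $2.246$, $2.295$, $2.347$, $2.401$, $2.458$, $2.517$ respectively. In each case the factor in \eqref{rho} is at most $B_k$.

\subsection{The case $k\geq8$}
Let $z:=x^{1/4}/5$. Regard the intervals $J_i$ that make up $E$ as subsets of a real interval of length $10^{-15}$. Partition $E$ into measurable sets $E_i\subset J_i$, and let $F_i$ be the restriction of $F$ to $E_i$.

The interval $J_i-J_j$ has length at most $2\delta<z^{-4}$, so it contains at most one fraction with denominator at most $z^2$. Suppose that there is one, and that it is nonzero with squarefree denominator $r$. Then $r\geq10^{15}>\prod_{p\leq41}p$, so the largest prime factor $p_{ij}$ of $r$ is at least $43$. Note that $p_{ij}=p_{ji}$. For each $i$, let $P_i$ be the set of the at most $R$ primes $p_{ij}$ so obtained. Let $\cQ_i$ be the set of squarefree $q\leq z$ with no prime factor in $P_i$, and put
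$$F_*(\alpha):=\sum_i\frac1{G_{\cQ_i}}\sum_\xi c_{\cQ_i}(\xi)F_i(\alpha-\xi).$$
By \eqref{selberg}, the inequality \eqref{parseval} holds again.

The terms of this double sum have disjoint supports. Indeed, suppose that $E_i+\xi$ meets $E_j+\xi'$, where $\xi,\xi'$ have denominators $q\in\cQ_i$ and $q'\in\cQ_j$. Then $\xi'-\xi\in J_i-J_j\bmod1$. If $\xi\neq\xi'$, then $p_{ij}$ is defined and divides $qq'$, which is impossible. So $\xi=\xi'$, and hence $i=j$. Consequently
$$\|F_*\|_2^2=\sum_i\frac{\|F_i\|_2^2}{G_{\cQ_i}}.$$

Every squarefree $q\leq z$ is an element of $\cQ_i$ times a product of distinct primes from $P_i$. Using \eqref{mertens} and $\prod_{p\leq41}(1-1/p)<0.146$, we deduce that
$$\frac{G(z)}{G_{\cQ_i}}\leq\prod_{p\in P_i}\frac p{p-1}\leq\Big(1+\frac1{10R}\Big)^R\prod_{43\leq p\leq10R}\frac p{p-1}\leq0.3\log(10R).$$
Finally $G(z)\geq L/4.1$ by \eqref{G}, so that $L/G_{\cQ_i}\leq1.23\log(10R)\leq3(k+1)$. This completes the proof of Theorem \ref{sieve}.

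\section{Basic bounds on $S(\alpha)$ and $T(\alpha)$}

Two of our three primes will range up to $x/2$, and the third will be concentrated near $x/2$. The corresponding exponential sums are
$$S(\alpha):=\frac2x\sum_{\sqrt x<p\leq x/2}e(\alpha p)\log p,\qquad T(\alpha):=\sum_pv_pe(\alpha p),$$
where $v_p:=\delta\sinc^2(\delta(p-x/2))\log p$ for $\sqrt x<p\leq x$, and $v_p:=0$ otherwise. We integrate against the measure $d\sigma:=\frac x2\,d\alpha$.

\begin{lemma}[Small frequencies]\label{small}
We have $|T(\alpha)|\leq T(0)\leq1.0001$ for all $\alpha$. If $|\alpha|\leq\delta$ and $u:=\alpha x/2$, then
\begin{align*}
S(\alpha)&=e(u/2)\sinc u+\Os(4\times10^{-5}),\\
T(\alpha)&=e(u)(1-|u|/100)+\Os(0.0021).
\end{align*}
\end{lemma}

\begin{proof}
Theorem \ref{cheb} gives $\sum_{\sqrt x<p\leq t}\log p=t+\Os(3\times10^{-8}x)$ for $0\leq t\leq x$. By partial summation, for smooth $g$ and $0<b\leq x$,
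$$\sum_{\sqrt x<p\leq b}g(p)\log p=\int_0^bg(t)\,dt+\Os\Big(3\times10^{-8}x\Big(|g(b)|+\int_0^b|g'(t)|\,dt\Big)\Big).$$
For $S$, take $g(t)=e(\alpha t)$ and $b=x/2$. The resulting error in $S(\alpha)$ is at most $6\times10^{-8}(1+200\pi)<4\times10^{-5}$.

For $T$, take $g(t)=\sinc^2(\delta(t-x/2))e(\alpha t)$ and $b=x$. Then $g(b)=0$ and
$$\int_0^x|g'(t)|\,dt\leq2\|\sinc\|_2\|\sinc'\|_2+2\pi=\frac{2\pi}{\sqrt3}+2\pi<10.$$
Hence
$$T(\alpha)=e(u)\int_{-100}^{100}\sinc^2(t)e(ut/100)\,dt+\Os(6\times10^{-5}).$$
Both claims about $T$ now follow from \eqref{fejer} and $v_p\geq0$.
\end{proof}

Theorem \ref{sieve} enters through the next two lemmas.

\begin{lemma}[Local $L^2$ estimate]\label{l2}
If $k$ and $E$ are as in Theorem \ref{sieve}, then
$$\int_E|S|^2\,d\sigma\leq1.0001B_k.$$
\end{lemma}

\begin{proof}
Let $F$ equal $\overline S$ on $E$ and $0$ elsewhere. Theorem \ref{cheb} gives $\sum_{p\leq x/2}\log^2p\leq1.0001Lx/2$. By Cauchy--Schwarz and Theorem \ref{sieve},
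$$\|F\|_2^2=\frac2x\sum_{\sqrt x<p\leq x/2}\widehat F(p)\log p\leq\Big(\frac2x\times1.0001B_k\Big)^{1/2}\|F\|_2,$$
which rearranges to the claim.
\end{proof}

\begin{lemma}[Trigonometric polynomials on the primes]\label{trig}
Let $k\geq2$ and $R\leq10^k$. Suppose that the intervals $(\alpha_j-\delta/2,\alpha_j+\delta/2)$, $1\leq j\leq R$, lie in an arc of length $10^{-15}$ and cover no point more than $N$ times. Then, for any complex numbers $a_j$,
$$\sum_pv_p\Big|\sum_ja_je(\alpha_jp)\Big|^2\leq NB_k\sum_j|a_j|^2.$$
\end{lemma}

\begin{proof}
Put
$$F(\alpha):=\delta^{-1/2}\sum_{j:\,|\alpha-\alpha_j|<\delta/2}a_je\big((\alpha_j-\alpha)x/2\big).$$
Then $\|F\|_2^2\leq N\sum_j|a_j|^2$ and $\widehat F(p)=\delta^{1/2}\sinc(\delta(p-x/2))\sum_ja_je(\alpha_jp)$. Apply Theorem \ref{sieve}, noting that $\log p\leq L$ whenever $v_p\neq0$.
\end{proof}

\section{Minor arcs}

The following modest saving takes the place of Vinogradov's estimate.

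\begin{proposition}[$L^\infty$ estimate]\label{sup}
If $\delta\leq|\alpha|\leq10^{-17}$, then $|T(\alpha)|\leq0.727$.
\end{proposition}

\begin{proof}
Lemma \ref{trig} applies to the frequencies $0,\alpha,\dots,99\alpha$, with $k=2$ and $N=1$. It shows that the function
$$f(\theta):=\frac1{100}\sum_pv_p\Big|\sum_{j=0}^{99}e(j(\alpha p-\theta))\Big|^2$$
satisfies $0\leq f\leq2.26$. Expanding the square gives $\int_0^1f(\theta)e(\theta)\,d\theta=0.99\,T(\alpha)$. So, for a suitable $\theta_0$,
$$0.99\,|T(\alpha)|=\int_0^1f(\theta+\theta_0)\cos(2\pi\theta)\,d\theta\leq2.26\int_{-1/4}^{1/4}\cos(2\pi\theta)\,d\theta=\frac{2.26}\pi.\qedhere$$
\end{proof}

Next we show that $T$ is large on only a few intervals, on which Lemma \ref{l2} is efficient. Let $A\subset\R$ be a closed interval of length at most $10^{-16}$. Cut $A$ into closed \emph{cells} at the integer multiples of $\delta$. Let $T^*$ be the step function whose value inside each cell is the maximum of $|T|$ on that cell.

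\begin{proposition}[Contribution of a short arc]\label{arc}
For any such $A$ and any $\tau>0$,
$$\int_A|S|^2\min(T^*,\tau)\,d\sigma\leq2.261\tau+0.05.$$
\end{proposition}

\begin{proof}
For $k\geq2$ put $t_k:=(2.001B_k/10^k)^{1/2}$. We claim that $T^*>t_k$ on fewer than $R:=10^k$ cells. Otherwise, choose points $\alpha_1,\dots,\alpha_R$ from distinct cells with $|T(\alpha_j)|>t_k$, and put $a_j:=|T(\alpha_j)|/T(\alpha_j)$. An open interval of length $\delta$ meets at most two cells, so Lemma \ref{trig} applies with $N=2$. By Cauchy--Schwarz,
$$Rt_k<\sum_pv_p\sum_ja_je(\alpha_jp)\leq(T(0)\times2B_kR)^{1/2}\leq Rt_k,$$
a contradiction.

The integral in the proposition equals $\int_0^\tau M(t)\,dt$, where $M(t)$ is the integral of $|S|^2\,d\sigma$ over the cells with $T^*>t$. By the claim and Lemma \ref{l2}, we have $M(t)\leq1.0001B_k$ whenever $t\geq t_k$. The $B_k$ increase and the $t_k$ decrease to $0$, so
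$$\int_0^\tau M(t)\,dt\leq1.0001\Big(B_2\tau+\sum_{k\geq2}(B_{k+1}-B_k)t_k\Big).$$
The terms with $k=2,\dots,7$ are at most
$$0.0107,\quad0.0041,\quad0.0018,\quad0.0020,\quad0.0055,\quad0.0221.$$
For $k\geq8$ we have $t_{k+1}\leq t_k/3$, so the other terms add up to at most $4.5\,t_8<0.0034$. The series is thus at most $0.0496$, which suffices.
\end{proof}

\section{Major arc estimate}

There is one major arc, $\Major:=[-\delta,\delta]$. To leave room for the last two primes we use the kernel
$$D(\alpha):=\frac1H\sum_{h=0}^{H-1}e(h\alpha),\qquad H:=\frac{N_0}4=10^{18}.$$

\begin{proposition}\label{major}
We have
$$\int_\Major|S|^2\,d\sigma\geq0.996,\qquad\operatorname{Re}\int_\Major S(\alpha)^2T(\alpha)D(\alpha)^4e(-x\alpha)\,d\sigma\geq0.98.$$
\end{proposition}

\begin{proof}
In the variable $u=\alpha x/2$, the arc $\Major$ is $[-100,100]$, and we have $d\sigma=du$ and $e(-x\alpha)=e(-2u)$. Cauchy--Schwarz gives $\int_{-100}^{100}|\sinc u|\,du\leq\sqrt{200}$, so by Lemma \ref{small},
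$$\int_{-100}^{100}|S(\alpha)^2-e(u)\sinc^2u|\,du\leq0.0012.$$
Together with \eqref{fejer}, this proves the first inequality.

In the second integral, replace in turn $D^4$ by $1$, $S^2$ by $e(u)\sinc^2u$, and $T$ by $e(u)(1-|u|/100)$. Since $|D^4-1|\leq8\pi H\delta<10^{-30}$ on $\Major$, the total error is at most $10^{-29}+1.0001\times0.0012+0.0021<0.004$. We are left with
\begin{align*}
1-\int_\R\min\Big(\frac{|u|}{100},1\Big)\sinc^2u\,du&\geq1-\frac2{100\pi^2}\Big(\frac12+\log(100\pi)+1\Big)\\
&>0.985,
\end{align*}
where we used $|\sinc u|\leq\min(1,1/(\pi|u|))$ and split the range at $|u|=1/\pi$ and $|u|=100$.
\end{proof}

\section{Sums of five primes}

\begin{theorem}\label{three}
For every integer $x\geq10^{52}$, the interval $[x-N_0,x]$ contains a sum of three odd primes.
\end{theorem}

\begin{proof}
By orthogonality, the integral
\begin{equation}\label{count}
\int_{-1/2}^{1/2}S(\alpha)^2T(\alpha)D(\alpha)^4e(-x\alpha)\,d\sigma
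\end{equation}
is a weighted count of the solutions of $x=p_1+p_2+p_3+h_1+\dots+h_4$ with $p_i>\sqrt x$ and $0\leq h_j<N_0/4$. We show that it is positive. By Proposition \ref{major}, the real part of the contribution of $\Major$ is at least $0.98$.

Next take $A=[-10^{-17},10^{-17}]$ and $\tau=0.727$ in Proposition \ref{arc}. The arc $\Major$ consists of two cells. Both contain $0$, and $T(0)>\tau$ by Lemma \ref{small}, so $\min(T^*,\tau)=\tau$ on $\Major$. On $A\setminus\Major$ we have $|T|\leq\min(T^*,\tau)$ by Proposition \ref{sup}. Subtracting the integral over $\Major$ and using Proposition \ref{major}, we find that
$$\int_{A\setminus\Major}|S|^2|T||D|^4\,d\sigma\leq0.727\times(2.261-0.996)+0.05<0.97.$$

The rest of $[-1/2,1/2]$ is made up of the intervals $\pm10^{-17}[j,j+1]$ with $1\leq j<5\times10^{16}$. On such an interval $|D(\alpha)|\leq1/(2H|\alpha|)\leq1/(20j)$. Proposition \ref{arc} with $\tau=1.0001$ bounds the integral of $|S|^2|T|\,d\sigma$ over it by $2.32$. These intervals therefore contribute at most
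$$2\times2.32\sum_{j\geq1}(20j)^{-4}<0.001.$$
Hence \eqref{count} is at least $0.98-0.97-0.001>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x>1$ be odd. If $x\geq10^{52}$, Theorem \ref{three} writes $x$ as a sum of three odd primes and an even integer in $[0,N_0]$. By Theorem \ref{goldbach}, this even integer is $0$, $2$, or a sum of two primes.

Now let $x<10^{52}$. Start with $n=x$, and as long as $n\geq N_0+2$, subtract from $n$ the largest prime $p\leq n-2$. Each such prime is odd, and $n$ stays at least $2$. By Theorem \ref{gaps}, one step takes a number not exceeding any of the first three of the bounds
$$10^{52},\qquad5.5\times10^{40},\qquad3\times10^{29},\qquad N_0$$
to a number not exceeding the next. So the process stops after at most three steps, with $2\leq n\leq N_0+1$.

If $n$ is even, it is a sum of at most two primes by Theorem \ref{goldbach}. If $n$ is odd, the number of steps was even, and hence at most two. Then $n=3+(n-3)$ is a sum of at most three primes. In both cases $x$ is a sum of at most five primes.
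\end{proof}

\end{document}
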